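\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbf E}
\newcommand{\e}{\epsilon}
\newcommand{\pr}{\noindent{\bf Proof: }}
\newcommand{\bs}{\hfill$\blacksquare$\medskip}

\title{\bf A Sharp Remez-Type Inequality for Discrete Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yomdin proved that the measure in the Remez inequality on the
$n$-dimensional cube can be replaced by an invariant built from covering
numbers. We give a sharp form of this theorem. Suppose that the
$\e$-neighborhood of a set $Z$ fills a fraction $\lambda$ of the cube. If
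$\lambda\ge C\e d\sqrt{n(1+\log\min(n,d))}$, then every polynomial of degree
$d$ bounded by $1$ on $Z$ is bounded by $(C\sqrt n/\lambda)^d$ on the cube.
Here $C$ is absolute. The threshold, including its logarithm, is optimal up to
the value of $C$, and so is the bound for $\lambda\le\frac12$. We also
determine the order of the logarithm of the best constant for $\lambda$ close
to $1$. This is done uniformly in $n$ except in an exponentially short range
of $\lambda$, and without exception in each fixed dimension.
\end{abstract}

\section{Introduction}

The Remez inequality \cite{Rem} controls a polynomial on an interval by its
values on a subset of positive length. Yu.~Brudnyi and Ganzburg \cite{BG}
extended it to convex bodies. We recall their result for the cube
$Q=[-1,1]^n$.

For a box $B$ let $\mu_B$ be the uniform probability measure on $B$, and put
$\mu=\mu_Q$. Write $\|P\|_A=\sup_A|P|$. Polynomials are real, ``degree $d$''
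means degree at most $d$, and $n,d\ge1$. For a compact $Z\subset Q$, the {\it
Remez $d$-span} $R_d(Z)\in[1,\infty]$ is the least $R$ such that
$\|P\|_Q\le R\|P\|_Z$ for all $P$ of degree $d$. The set $Z$ is {\it
$d$-definite} if $R_d(Z)<\infty$. The letters $C,c$ always denote positive
absolute constants, which may change from line to line.

\begin{theorem}[\cite{BG}]\label{BGthm}
If $\mu(Z)=\lambda>0$ and $T_d$ is the Chebyshev polynomial, then
\begin{equation}\label{BGineq}
R_d(Z)\le T_d\Big(\frac{1+(1-\lambda)^{1/n}}{1-(1-\lambda)^{1/n}}\Big)
\le\Big(\frac{4n}{\lambda}\Big)^d .
\end{equation}
\end{theorem}

Let $M(\e,Z)$ be the least number of $l^\infty$-balls of radius $\e$ covering
$Z$. Vitushkin's bound says that a sub-level set
$V=\{x\in Q:|P(x)|\le\rho\}$ satisfies $M(\e,V)\le M_d(\e)+\mu(V)\e^{-n}$,
where $M_d(\e)=\sum_{i<n}C_i'(n)(2d)^{n-i}\e^{-i}$. From it Yomdin deduced
an inequality which applies to discrete sets.

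\begin{theorem}[\cite{Yom}]\label{Ythm}
If $\omega=\sup_{\e>0}\e^n[M(\e,Z)-M_d(\e)]$ is positive, then
{\rm(\ref{BGineq})} holds with $\omega$ in place of $\lambda$.
\end{theorem}

This is also the form used in the later paper \cite{BY}. It loses in three
places. First, the case $V=Q$ forces $C'_{n-1}(n)\ge n/2$. So, whatever the
constants, the theorem requires $\e^nM(\e,Z)>nd\e$. Second, the factor $n^d$
in (\ref{BGineq}) is too large for the cube. Third, subtracting $M_d(\e)$ is
costly for dense sets, even when $n$ is fixed. For a regular grid of step $\e$
with $d^{-2}\le\e\ll d^{-1}$, the theorem bounds $\log R_d$ by a quantity of
order $d(d\e)^{1/2n}$. The true order is $d^2\e$, by the theorem of
Coppersmith and Rivlin \cite{CR} (see also \cite{Rah}). Bounds free of the
dimension are known for product sets \cite{BKSVZ}, but they use the product
structure.

\medskip

Our aim is to remove these losses for arbitrary sets. We measure the size of
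$Z$ as follows.

\begin{definition}
Let $Z_\e=Z+[-\e,\e]^n$. The $\e$-density of $Z$ is
$\lambda(\e,Z)=\mu(Z_\e\cap Q)$.
\end{definition}

Divide $Q$ into $N^n$ equal closed cells. Then $\lambda(2/N,Z)$ is at least
the fraction of the cells that meet $Z$. Hence
\begin{equation}\label{cover}
\lambda(2\e,Z)\ge\frac{M(\e,Z)}{M(\e,Q)}\ge\e^n[M(\e,Z)-M_d(\e)],
\end{equation}
where the second inequality uses Vitushkin's bound for $V=Q$. Given $\e>0$ and
$0<\lambda\le1$, put
\[
L=1+\log\min(n,d),\qquad \tau=\e d\sqrt{nL},
\]
\[
s=(1-\lambda)^{1/n},\qquad a=\log\frac e{1-\lambda},\qquad
\kappa=\frac s\lambda\sqrt{1+\frac na},
\]
with $n/a=0$ for $\lambda=1$. Our main result is the following.

\begin{theorem}\label{main}
If $Z\subset Q$ and $\lambda(\e,Z)\ge\lambda\ge C\tau$ for some $\e>0$, then
\begin{equation}\label{mainineq}
R_d(Z)\le\Big(\frac{C\sqrt n}{\lambda}\Big)^d\qquad\mbox{and}\qquad
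R_d(Z)\le e^{Cd\tau}\,T_d(1+C\kappa).
\end{equation}
The factor $e^{Cd\tau}$ can be replaced by $e^{Cd^2\e}$ if
$\lambda\le1-\tau^{2n}$, and it can be omitted if $\lambda\le1-2^{-n}$.
\end{theorem}

These bounds are matched by examples.

\begin{theorem}\label{sharp}
Let $n,d,\e$ and $0<\lambda\le1$ be given.

\noindent{\rm(a)} Some $Z\subset Q$ with $\lambda(\e,Z)\ge c\min(1,\tau)$ is
not $d$-definite.

\noindent{\rm(b)} Some $Z\subset Q$ with $\lambda(\e,Z)\ge\lambda$ has
$R_d(Z)\ge T_d(1+c\kappa)$.

\noindent{\rm(c)} If $d\e\le1$, some $Z\subset Q$ with $\lambda(\e,Z)=1$ has
$R_d(Z)\ge e^{cd^2\e}$.
\end{theorem}

The function $\log T_d(1+x)$ is concave for $x\ge0$ and vanishes at $0$. So
the two theorems give the following, where $\asymp$ means equality up to
absolute factors.

\begin{corollary}
Let $\mathcal R$ be the supremum of $R_d(Z)$ over all $Z\subset Q$ with
$\lambda(\e,Z)\ge\lambda$. Then
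\[
\begin{array}{ll}
\mathcal R=\infty&\mbox{for }\ \lambda\le c\min(1,\tau),\\[2pt]
\mathcal R^{1/d}\asymp\sqrt n/\lambda&\mbox{for }\ C\tau\le\lambda\le1/2,\\[2pt]
\log\mathcal R\asymp\log T_d(1+\kappa)+d^2\e\quad
&\mbox{for }\ C\tau\le\lambda\le1-\tau^{2n}.
\end{array}
\]
With constants depending on $n$, the last relation holds for all
$C\tau\le\lambda\le1$.
\end{corollary}

In the proof, Vitushkin's bound is replaced by the following estimate. It is
optimal by the proof of Theorem \ref{sharp}(a).

\begin{theorem}\label{tube}
If $Y\subset\R^n$ is the zero set of a nonzero polynomial of degree $d$, then
$\mu(Y_\e)\le C_0\tau$ for all $\e>0$, with an absolute constant $C_0$.
\end{theorem}

In particular, a hypersurface of degree $d$ meets at most
$Cd\sqrt{nL}\,N^{n-1}$ of the $N^n$ cells. For hyperplanes, B\'ar\'any and
Frankl \cite{BF} found the exact asymptotics as $N\to\infty$, with a
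coefficient of order $\sqrt n$. General bounds for tubes and covering numbers
of algebraic sets are given in \cite{Lotz,BL,ZK}. The closest work in method is
Kane's bound $d/\sqrt{2\pi}$ for the Gaussian surface area \cite{Kane1}. From
it we take the idea of restricting a polynomial to a stationary family of
trigonometric curves. The idea of comparing successive derivatives at a random
point comes from the Gaussian results of \cite{Kane2,KM}. A Boolean analogue,
the bound $O(d\sqrt n)$ for average sensitivity, was recently obtained in
\cite{OAI}; we do not use it. In the solid cube the boundary produces the extra
factor $\sqrt L$, and it causes most of the work below.

\medskip

Let us say what is not settled. For $\lambda>1-\tau^{2n}$ our exponents
$d\tau$ and $d^2\e$ differ by the factor $\sqrt{nL}$, and we do not know
whether it can be removed. Theorem \ref{main} says nothing when $C\tau>1$. By
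(\ref{cover}) our upper bounds apply to covering numbers, but the threshold is
shown to be optimal only for the density and for the number of cells met.
Finally, the absolute constants are not optimized, so for small $n$ Theorem
\ref{Ythm} may still be numerically better near the threshold.

\medskip

In Section 2 we deduce Theorem \ref{main} from Theorem \ref{tube} and give
some first examples. Theorem \ref{tube} is proved in Section 3, and Theorem
\ref{sharp} in Section 4.

\section{Proof of Theorem \ref{main} and some basic examples}

We begin with the measure of sub-level sets.

\begin{lemma}\label{sub}
Let $P$ have degree $d$ and let $|P|\le1$ on a compact set $Z\subset\R^n$. If
all sides of a box $B$ are at least $2h$, then
\[
\mu_B\{|P|\le1\}\ge\mu_B(Z_\e)-2C_0\tau/h .
\]
\end{lemma}

\pr We may assume that $P$ is not constant. If $x\in Z_\e$ and $|P(x)|>1$,
then $P-1$ or $P+1$ has a zero within $l^\infty$-distance $\e$ of $x$. The
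natural affine map of $B$ onto $Q$ multiplies distances by at most $1/h$. Now
apply Theorem \ref{tube} to $P\pm1$. \bs

We shall use the comparison lemma of Nazarov, Sodin and Volberg \cite[\S2]{NSV}.
It states that $\mu_B\{|P|\ge(4t)^db\}\le(\mu_B\{|P|\ge b\})^t$ for $b>0$ and
$t\ge1$. Thus $\mu_B\{|P|\le1\}\ge\beta>0$ implies
$\mu_B\{|P|>(4t/\beta)^d\}\le e^{-t}$ for $t\ge1$, and hence
\begin{equation}\label{tail}
\big\|\log^+\big((\beta/4)^d|P|\big)\big\|_{L^4(\mu_B)}\le Cd .
\end{equation}

\subsection{A product density which detects the maximum}

The gain from $n$ to $\sqrt n$ comes from the next lemma. Shrinking $Q$ by the
factor $1-\gamma$ towards a point changes its volume by about $e^{-n\gamma}$.
The lemma achieves the same effect with a density whose $L^2$-norm is only
$e^{Cn\gamma^2}$. Let $\mu_1=\mu_{[-1,1]}$.

\begin{lemma}\label{tilt}
There is an absolute $\gamma_0>0$ with the following property. For
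$0<\gamma\le\gamma_0$ and $P\ne0$ of degree $d$, there are $C^1$ probability
densities $w_1,\dots,w_n$ with respect to $\mu_1$, equal to $1$ outside
$[-\frac12,\frac12]$, such that $|w_j'|\le C\gamma\le1$ and
$w(x)=\prod_jw_j(x_j)$ satisfies
\[
\log\|P\|_Q\le d\log(C/\gamma)+\int\log^+|P|\;w\,d\mu .
\]
\end{lemma}

\pr {\it Step 1.} Let $|P(x^*)|=\|P\|_Q$. The Green function of the complement
of $[0,\gamma]$ with pole at infinity is at most $\log(4/\gamma)$ at the point
$1$. So every univariate $f$ of degree $d$ satisfies
$\log|f(1)|\le d\log(4/\gamma)+\int\log|f|\,d\varpi$, where $\varpi$ is the
harmonic measure on $[0,\gamma]$ seen from $1$. Apply this to
$f(\zeta)=P(x+\zeta(x^*-x))$ and integrate over $x\in Q$. We find
$\zeta\in[0,\gamma]$ such that the box $B=(1-\zeta)Q+\zeta x^*$ satisfies
\begin{equation}\label{step1}
\log\|P\|_Q\le d\log(5/\gamma)+\int\log|P|\,d\mu_B .
\end{equation}
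The sides $I_1,\dots,I_n$ of $B$ lie in $[-1,1]$ and have length at least
$2-2\gamma$.

{\it Step 2.} Let $I$ be one of these sides. Let $\sigma$ be the probability
measure on the unit disc with density $(2\pi)^{-1}(1-x^2-y^2)^{-1/2}$. It is
the projection of the uniform measure on $S^2$, so $x\cos t+y\sin t$ has law
$\mu_1$ for each real $t$. Put $A(x,y)=x\cosh3+iy\sinh3$. Let $p,p_I,q$ be the
potentials $\int\log|z-\cdot|$ of the measures $\mu_1,\mu_I,A_*\sigma$.

In polar coordinates $(b,\theta)$ we have $A=b\cos(\theta-3i)$. For $t\ge0$ the
mean over $\theta$ of $\log|z-b\cos(\theta-it)|$ is
$\log(b/2)+\max(t,G(z/b))$, where $G$ is the Green function of the complement
of $[-1,1]$. Comparing $t=3$ with $t=0$ gives
\[
q(z)-p(z)=\int(3-G(z/b))_+\,d\sigma\ge0 .
\]
For $|z|\le2$ and $b\ge\frac12$ we have $G(z/b)\le\log(4+\sqrt{17})<2.1$.
Since $\sigma\{b\ge\frac12\}=\sqrt3/2$, it follows that $q-p\ge\frac12$ on
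$|z|\le2$. On this disc $|p_I-p|\le C\sqrt\gamma$, by the Cauchy--Schwarz
inequality.

Fix a smooth $\chi$ with $0\le\chi\le1$, equal to $0$ for $|z|\le\frac32$ and
to $1$ for $|z|\ge2$. For $|z|>1$ the function $p_I-p$ is harmonic, and for
$|z|\ge\frac54$ it is $O(\gamma/|z|)$. Hence
$\psi=\frac1{2\pi}\Delta(\chi(p_I-p))$ is supported in $|z|\le2$, has integral
$0$, has $C^1$-norm at most $C\gamma$, and has potential $\chi(p_I-p)$. Define
$\sigma_I$ by $A_*\sigma_I=A_*\sigma+\psi$. The density of $\sigma_I-\sigma$ has
$C^1$-norm at most $C\gamma$ and is supported in the disc of radius $\frac15$.
For small $\gamma$, therefore, $\sigma_I$ is a probability measure, and the
potential of $A_*\sigma_I$ is
\[
q+\chi(p_I-p)=p_I+(q-p)-(1-\chi)(p_I-p)\ge p_I .
\]

{\it Step 3.} Factor $P$ in one variable at a time and use the last
inequality. With $\Sigma=\prod_j\sigma_{I_j}$ we get
\[
\int\log|P|\,d\mu_B\le\int\log|P(x\cosh3+iy\sinh3)|\,d\Sigma(x,y).
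\]
The integrand is $\log|F(3i)|$, where $F(t)=P(x\cos t+y\sin t)$. Since
$e^{idt}F(t)$ is a polynomial in $e^{it}$, we have
$\log|F(3i)|\le3d+\int\log^+|F|\,d\varpi'$ for a fixed Poisson measure
$\varpi'$ on $[0,2\pi]$. So for some real $t$
\[
\int\log|P|\,d\mu_B\le3d+\int\log^+|P(x\cos t+y\sin t)|\,d\Sigma(x,y).
\]
Let $w_j\mu_1$ be the law of $x\cos t+y\sin t$ under $\sigma_{I_j}$. By Step 2
the $w_j$ have the required properties, and (\ref{step1}) completes the proof.
\bs

\subsection{The bound up to a factor $C^d$}

\begin{proposition}\label{coarse}
Let $Z\subset\R^n$ be compact, with $\mu(Z_\e)\ge\lambda\ge32C_0\tau$. Then for
$P$ of degree $d$
\[
\|P\|_Q\le\Big(\frac C\lambda\sqrt{1+\frac na}\Big)^d\|P\|_Z .
\]
\end{proposition}

\pr Assume $\|P\|_Z\le1$ and put $g=\log^+((\lambda/8)^d|P|)$. By Lemma
\ref{sub}, $\mu\{|P|\le1\}\ge\lambda/2$. So $\|g\|_4\le Cd$ by (\ref{tail}),
the norms being taken with respect to $\mu$. Apply Lemma \ref{tilt} to
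$(\lambda/8)^dP$ with $\gamma=c(1+n/a)^{-1/2}$. It remains to show that
$\int gw\,d\mu\le Cd$.

We have $\|w\|_2^2\le(1+C\gamma^2)^n$ and $n\gamma^2\le c^2a$. For small $c$
this gives
\begin{equation}\label{wnorm}
\|w\|_2^4\,(1-\lambda)\le e .
\end{equation}
The identity
\[
w_j=1-\int(w_j')_-\,dt+\int(w_j')_+(t)\,{\bf1}_{[t,1]}\,dt
+\int(w_j')_-(t)\,{\bf1}_{[-1,t]}\,dt,
\]
with integrals over $|t|\le\frac12$, shows that $w_j\mu_1$ is a mixture of
uniform measures on intervals of length at least $\frac12$. Thus
$w\mu=\E\mu_B$ for a random box $B$ with all sides at least $\frac12$.

Call $B$ good if $\mu_B(Z_\e)\ge\frac12$, and bad otherwise. For a good box,
Lemma \ref{sub} gives $\mu_B\{|P|\le1\}\ge\frac14$, and then
$\int g\,d\mu_B\le Cd$ by (\ref{tail}). Also
\[
\Pr(B\mbox{ is bad})\le2\int_{Q\setminus Z_\e}w\,d\mu
\le2\|w\|_2(1-\lambda)^{1/2}.
\]
By the Cauchy--Schwarz inequality and (\ref{wnorm}), the bad boxes contribute
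at most
\[
\Pr(B\mbox{ is bad})^{1/2}\Big(\int g^2w\,d\mu\Big)^{1/2}
\le\sqrt2\,\|w\|_2(1-\lambda)^{1/4}\|g\|_4\le Cd .
\]
\bs

\subsection{Localization near the maximum}

We need a standard growth estimate. If $\|P\|_Q\le1$ and $z\in\C^n$ is within
$l^\infty$-distance $b$ of $Q$, then
\begin{equation}\label{growth}
|P(z)|\le e^{d\sqrt{2b}}.
\end{equation}
Indeed, write $z_j=\cos(\theta_j+ig_j)$. Then
$2\cosh g_j=|z_j-1|+|z_j+1|\le2+2b$, so $|g_j|\le\sqrt{2b}$. The function
$t\mapsto P(\cos(\theta+tg))$, with the cosine taken coordinatewise, has
exponential type at most $d\sqrt{2b}$ and is bounded by $1$ on $\R$. Evaluate it
at $t=i$.

\medskip

\noindent{\bf Proof of Theorem \ref{main}.} Since $a\ge1$, Proposition
\ref{coarse} gives the first bound in (\ref{mainineq}). If $s\ge\frac12$, that
is $\lambda\le1-2^{-n}$, it gives $R_d(Z)\le(C\kappa)^d\le T_d(1+C\kappa)$.

Assume now that $s<\frac12$. Let $\|P\|_Q=|P(x^*)|=1$ and $\rho=\|P\|_Z$. For
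$0<h\le1$ put $x_0=(1-h)x^*$ and $B=x_0+hQ$. The cube $B$ lies in $Q$, contains
$x^*$, and satisfies
\begin{equation}\label{local}
\mu_B(Z_\e)\ge1-(s/h)^n .
\end{equation}

{\it Case 1: $d^2(s+\e)\le\frac1{20}$.} By (\ref{local}) with $h\downarrow s$,
some point of $Z$ is within distance $2s+\e$ of $x^*$. By (\ref{growth}) with
$b=d^{-2}$ and Cauchy's estimate, $P$ is $5d^2$-Lipschitz on $Q$ in the
$l^\infty$-metric. Hence $\rho\ge1-10d^2(s+\e)$, and
$\log(1/\rho)\le20d^2(s+\e)$.

{\it Case 2: $d^2(s+\e)>\frac1{20}$.} Put $h=2s+C_1\tau^2+d^{-2}$, where
$C_1\ge1$ is a large absolute constant. We claim that
\begin{equation}\label{claim}
\log(1/\rho)\le Cd\sqrt h .
\end{equation}
Let $C_2\ge2$ be an absolute constant such that the factor in Proposition
\ref{coarse} is at most $C_2^d$ whenever $\lambda\ge1-2^{-n}$. If $h\ge1$, then
(\ref{claim}) follows at once, so let $h<1$. Put $K=eC_2$ and
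$D=\lceil2d\sqrt{Kh}\rceil$. Let $P_D$ be the Taylor polynomial of $P$ of degree
$D$ at $x_0$. By (\ref{growth}) with $b=2Kh$ and Cauchy's estimates on complex
lines through $x_0$,
\[
|P-P_D|\le\frac{e^DK^{-D}}{K-1}\le\frac14C_2^{-D}\qquad\mbox{on }x_0+2hQ .
\]
Since $\e\le\tau/d\le h$, the set $Z'=Z\cap(x_0+2hQ)$ has
$\mu_B(Z'_\e)=\mu_B(Z_\e)\ge1-2^{-n}$. Rescale $B$ to $Q$. Because
$D\le Cd\sqrt h\le Cd$, the value of $\tau$ for the degree $D$ and the radius
$\e/h$ is at most $C\tau/\sqrt h\le C/\sqrt{C_1}$. So for large $C_1$
Proposition \ref{coarse} applies to $P_D$ and $Z'$. It gives
\[
\tfrac34\le\|P_D\|_B\le C_2^D\|P_D\|_{Z'}\le C_2^D\rho+\tfrac14,
\]
which proves (\ref{claim}).

In Case 2 we also have $1+d\sqrt s\le C(\min(d^2s,d\sqrt s)+d^2\e)$. So in both
cases
\[
\log R_d(Z)\le C\big(\min(d^2s,d\sqrt s)+d^2\e+d\tau\big).
\]
Here $d^2\e\le d\tau$. If $\lambda\le1-\tau^{2n}$, then $\tau\le\sqrt s$, so
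$d\sqrt h\le C(1+d\sqrt s)$ and the term $d\tau$ can be dropped. Finally,
\[
\log T_d(1+s)\ge\log\cosh(d\sqrt s)\ge c\min(d^2s,d\sqrt s),
\]
and for each fixed integer $j\ge1$ we have
$T_d(1+s)^j\le T_d(T_j(1+s))\le T_d(1+C(j)s)$. As $s\le\kappa$, the theorem
follows. \bs

\subsection{Separated sets and sets of dimension $n-1$}

The next two statements should be compared with Theorems 2.4 and 2.3 of
\cite{Yom}.

\begin{corollary}
Let $Z\subset Q$ consist of $p$ points with mutual $l^\infty$-distances greater
than $2/N$, where $N$ is an integer. If $p\ge Cd\sqrt{nL}\,N^{n-1}$, then
$R_d(Z)\le(C\sqrt n\,N^n/p)^d$.
\end{corollary}

\pr The set $Z$ meets at least $p$ cells, so $\lambda(2/N,Z)\ge p/N^n$. \bs

\begin{corollary}
A compact set $Z\subset Q$ with Hausdorff measure $H_{n-1}(Z)>C2^nd^2$ is
$d$-definite.
\end{corollary}

\pr Otherwise $Z$ lies in the zero set of a nonzero square-free polynomial of
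degree $d$. Its singular zeros form a set of $H_{n-1}$-measure zero. Apply
Proposition \ref{area} below to a slightly larger cube. \bs

For a cube of side $1$ this threshold is $Cd^2$, in every dimension.

\section{Neighborhoods of algebraic hypersurfaces}

We show that most points of $Q$ are far from $Y$ in two senses. In the angular
coordinates $x_i=\cos\theta_i$ the estimate is linear in $d$, but it degenerates
near the faces of $Q$. In the Euclidean metric we obtain a higher power of $d$,
and this is enough for the coordinates very close to $\pm1$. Below $|\cdot|$ is
the Euclidean or Hermitian norm, also for tensors.

\subsection{Angular distance}

\begin{lemma}\label{trig}
Let $F$ be a trigonometric polynomial of degree $D\ge1$ with values in a real
Euclidean space, and let $r>0$. The set of $t\in[0,2\pi]$ for which
$\max_{z\in\C,\,|z|\le r}|F(t+z)|>e^4|F(t)|$ has measure at most $CDr$.
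\end{lemma}

\pr Assume $F\ne0$ and $Dr\le1$. By the Fej\'er--Riesz theorem,
$|F(t)|=|O(e^{it})|$ for real $t$, where
$O(\zeta)=b\prod_{j\le2D}(1-\alpha_j\zeta)$ and $|\alpha_j|\le1$. By the
maximum principle, $|F(z)|\le e^{D\,{\rm Im}\,z}|O(e^{iz})|$ for
${\rm Im}\,z\ge0$. Since $|F(\bar z)|=|F(z)|$, it suffices to consider such
$z$, and for them $|e^{iz}-1|\le|z|$.

Put $\beta_j(\zeta)=\alpha_j\zeta/(1-\alpha_j\zeta)$. Then
$O(\zeta e^{iz})/O(\zeta)=\prod_j(1-(e^{iz}-1)\beta_j(\zeta))$. Using
$\log|1-\xi|\le-{\rm Re}\,\xi+|\xi|^2/2$, we get for $|z|\le r$
\begin{equation}\label{ratio}
\log\frac{|F(t+z)|}{|F(t)|}\le1+r\Big|\sum\beta_j(e^{it})\Big|
+\frac{r^2}2\sum|\beta_j(e^{it})|^2 .
\end{equation}
The function $f=D+\sum\beta_j$ has nonnegative real part in the unit disc, and
$f(0)=D$. We use Kolmogorov's argument. The real part of $rf/(1+rf)$ is
nonnegative, and it is at least $\frac12$ where $r|f|\ge1$. By the mean value
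property, $r|f(e^{it})|<1$ outside a set of measure $CDr$.

Next, $|\beta_j(e^{it})|\le C/{\rm dist}(t+\arg\alpha_j,2\pi\mathbb Z)$, so the
integral of $\min(1,r^2|\beta_j|^2)$ is at most $Cr$. Hence
$r^2\sum|\beta_j|^2<1$ outside a set of measure $CDr$. Off these two sets the
right side of (\ref{ratio}) is less than $4$. \bs

\begin{proposition}\label{ang}
Let $\Phi$ be a polynomial of degree $d$ on $\R^n$ with values in a Euclidean
space, and let $r>0$. For all $x=\cos\theta\in Q$ outside a set of
$\mu$-measure $Cdr$,
\[
|\Phi(\cos(\theta+\phi))-\Phi(x)|\le\tfrac14|\Phi(x)|\qquad
\mbox{for all }\phi\in\C^n,\ |\phi|\le r .
\]
\end{proposition}

\pr Let $S=(S^2)^n$, and let $\pi:S\to Q$ take the height of each component. It
carries the uniform measure to $\mu$. Choose $u\in S$ uniformly. Then choose a
tangent vector $v=(v_1,\dots,v_n)$ at $u$ with density
$\Psi(v)=\prod_i\frac3\pi(1-|v_i|^2)_+^2$. Put $G_u(v)=\Phi(\pi(\exp_uv))$.
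Since $\exp_{u_i}v_i=u_i\cos|v_i|+v_i\sin|v_i|/|v_i|$, this is an entire
function of $v$.

For every $\rho>0$ we claim that
\begin{equation}\label{flow}
\Pr\Big(\max_{|z|\le\rho}|G_u(zv)|>e^4|G_u(0)|\Big)\le Cd\rho .
\end{equation}
Fix the speeds $|v_i|\le1$. The conditional law of $(u,v)$ is invariant under
the geodesic flow. If the speeds are rational with common denominator $k$, then
$t\mapsto G_u(ktv)$ is a trigonometric polynomial of degree $kd$. Lemma
\ref{trig} with radius $\rho/k$, together with the invariance, gives
(\ref{flow}) for these speeds. The event in (\ref{flow}) is open, so Fatou's
lemma extends the bound to all speeds.

Thus for all $u$ outside a set of measure $Cd\rho$, the set $A$ of those $v$ for
which the event fails has probability at least $\frac12$. Fix such a $u$, and
let $G_u=\sum_kG_k$ be the expansion into homogeneous polynomials. By Cauchy's
estimate, $|G_k|\le e^4\rho^{-k}|G_0|$ on $A$.

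Let $\xi$ be a real unit tangent vector. The logarithmic derivatives of the
factors of $\Psi$ are independent and have mean zero, and a direct computation
gives $\int(\partial_\xi\Psi)^2/\Psi=12$. So
$\int|\partial_\xi\Psi|\le\sqrt{12}$. On each line $l$ parallel to $\xi$ we have
$\max_l\Psi\le\frac12\int_l|\partial_\xi\Psi|$. Consequently
\[
\tfrac12\le\int_A\Psi\le\tfrac12\sqrt{12}\,\sup_l\,{\rm length}(A\cap l),
\]
and some such line meets $A$ in length at least $\frac14$. On this line $G_k$ is
a polynomial whose coefficient of degree $k$ is $G_k(\xi)$. A real polynomial of
degree $k$ which is bounded by $b$ on a set of length $\ell$ has this
coefficient at most $b(4/\ell)^k$ in absolute value. (This is P\'olya's
theorem, a limiting case of the Remez inequality.) Applying it to the scalar
components of $G_k$, we get
\[
|G_k(\xi)|\le e^4(16/\rho)^k|G_0| .
\]
For a complex unit vector $\xi=\xi'+i\xi''$, the value $2^{-k}G_k(\xi)$ is a
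Fourier coefficient of $G_k(\xi'\cos t+\xi''\sin t)$. So the same bound holds
with $32$ in place of $16$.

Take $\rho=Cr$ with $C$ large. Summing over $k\ge1$ gives
$|G_u(v)-G_0|\le\frac14|G_0|$ for all complex $v$ with $|v|\le r$. It remains to
take for $v_i$ the multiple $\phi_i$ of the unit vector along the meridian. \bs

\subsection{The area of a hypersurface}

For hyperplanes the next bound follows from Ball's theorem \cite{Ball}.

\begin{proposition}\label{area}
For $P$ of degree $d$, the set
$\{x\in{\rm int}\,Q:P(x)=0,\ \nabla P(x)\ne0\}$ has $H_{n-1}$-measure at most
$C2^nd^2$.
\end{proposition}

\pr By the coarea formula and the implicit function theorem, it suffices to
prove that for all $\eta>0$
\begin{equation}\label{slab}
\int_{\{|P|<\eta\}}|\nabla P|\,d\mu\le Cd^2\eta .
\end{equation}
Let $U_1,\dots,U_n$ be independent uniform rotations of $\R^3$, and let
$e(t)=(\cos t,\sin t,0)$. Put
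\[
x_i(t_1,t_2)=\langle e(t_1),U_ie(t_2)\rangle,\qquad
F(t_1,t_2)=P(x(t_1,t_2)).
\]
The law of $F$ is invariant under translations of the torus, and $x=x(0,0)$ has
law $\mu$. Where $\nabla F\ne0$, let $T$ be a unit vector orthogonal to
$\nabla F$ and put $\Theta=|\nabla^2F(T,T)|$. Elsewhere put $\Theta=0$.

The ratio $\Theta/|\nabla F|$ is the absolute curvature of the level curves of
$F$. Consider the points of a regular level curve $F=b$ at which the curvature
is nonzero and the tangent has a given direction $\xi$. They are nondegenerate
solutions of $F=b$, $\partial_\xi F=0$. B\'ezout's theorem in the variables
$\cos t_j,\sin t_j$ bounds their number by $16d^2$. So the total absolute
curvature of the level curve is at most $16\pi d^2$. The coarea formula and the
translation invariance now give
\begin{equation}\label{curv}
\E\big[{\bf1}_{\{|P(x)|<\eta\}}\Theta(0,0)\big]\le Cd^2\eta .
\end{equation}
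It remains to prove that $\E[\Theta(0,0)\mid x]\ge c|\nabla P(x)|$ for almost
all $x$.

Write $U_i$ in Euler angles, with $x_i=\cos\theta_i$ and with independent
uniform angles $\alpha_i,\beta_i$. At $(0,0)$ we have
\[
\partial_1x_i=\sin\theta_i\cos\alpha_i,\qquad
\partial_2x_i=-\sin\theta_i\cos\beta_i,\qquad
\partial_1^2x_i=\partial_2^2x_i=-x_i,
\]
\[
\partial_1\partial_2x_i=\cos\theta_i\cos\alpha_i\cos\beta_i
-\sin\alpha_i\sin\beta_i .
\]
Changing the sign of $\alpha_i$ affects only the very last term. Put
$P_i=\partial_iP(x)$ and assume $\nabla P(x)\ne0$. Averaging over these signs
and using Khinchin's inequality, we see that the mean of $\Theta$ is at least
\[
c|T_1T_2|\Big(\sum P_i^2\sin^2\alpha_i\sin^2\beta_i\Big)^{1/2}
\ge c\,\frac{|T_1T_2|}{|\nabla P|}\sum P_i^2\sin^2\alpha_i\sin^2\beta_i .
\]
Given $x$, the derivatives $\partial_1F=\sum b_i\cos\alpha_i$ and
$\partial_2F=-\sum b_i\cos\beta_i$ are independent, where
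$b_i=P_i\sin\theta_i$. By the Paley--Zygmund and Chebyshev inequalities, both
have absolute value in $[|b|/2,4|b|]$ on an event of probability at least $c$.
On this event $|T_1T_2|\ge c$. The integral of $\sin^2\alpha_i\sin^2\beta_i$
over any event of probability at least $c$ is bounded below by a positive
absolute constant. So $\E[\Theta\mid x]\ge c|\nabla P(x)|$, and (\ref{curv})
gives (\ref{slab}). \bs

\subsection{Euclidean distance}

\begin{lemma}\label{weak}
If $\Phi$ is a polynomial of degree $d$ with values in a Euclidean space, then
$\mu\{|\Phi|<r|\nabla\Phi|\}\le Cd^6r$ for all $r>0$.
\end{lemma}

\pr Consider first scalar polynomials. For $k\le d$ let $W_k$ be the least
constant such that $\mu\{|P|<r|\nabla P|\}\le W_kr$ for all $r$ and all $P$ of
degree $k$. Then $W_0=0$.

Let $P$ be nonconstant of degree $k$. Put $\eta=1/(4d)$ and
$E=\{0<|P|<r|\nabla P|\}$. For a standard Gaussian vector $\xi$ put
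$P_\xi=\langle\xi,\nabla P\rangle$ and $\varphi=P/P_\xi$. For each $x\in E$,
with probability at least $1-2\eta$ we have
$\eta\le|P_\xi|/|\nabla P|\le1/\eta$. In this case the identity
$\nabla P/P=\nabla P_\xi/P_\xi+\nabla\varphi/\varphi$ shows that either
\[
|P_\xi|<\frac r{1-\eta}|\nabla P_\xi|,\qquad\mbox{or}\qquad
|\nabla\varphi|\ge\eta^2\ \mbox{ and }\ |\varphi|<r/\eta .
\]
For fixed $\xi$ the first alternative holds on a set of measure at most
$W_{k-1}r/(1-\eta)$. The level sets of $\varphi$ lie in the hypersurfaces
$P-tP_\xi=0$. So by the coarea formula and Proposition \ref{area}, the second
alternative holds on a set of measure at most
\[
\eta^{-2}\int_{\{|\varphi|<r/\eta\}}|\nabla\varphi|\,d\mu\le Cd^2\eta^{-3}r .
\]
Averaging over $\xi$ gives $(1-2\eta)W_k\le W_{k-1}/(1-\eta)+Cd^5$. Since
$(1-3\eta)^{-d}\le4$, we conclude that $W_d\le Cd^6$.

For a vector-valued $\Phi$ take $P=\langle\Phi,\xi'\rangle$ with $\xi'$ standard
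Gaussian. At each point, with probability at least $c$, we have both
$|P|\le C|\Phi|$ and $|\nabla P|\ge c|\nabla\Phi|$. This follows again from the
Chebyshev and Paley--Zygmund inequalities. Now apply the scalar case and average
over $\xi'$. \bs

We can now combine the two kinds of displacement.

\begin{proposition}\label{both}
Let $P\ne0$ have degree $d$ and let $r_1,r_2\ge0$. For all $x=\cos\theta\in Q$
outside a set of $\mu$-measure $C(dr_1+d^7r_2)$,
\[
P(\cos(\theta+\phi)+v)\ne0\qquad
\mbox{for all }\phi\in\C^n,\ v\in\R^n,\ |\phi|\le r_1,\ |v|\le r_2 .
\]
\end{proposition}

\pr By letting the radii decrease we may assume that they are positive. Apply
Lemma \ref{weak} with $r=4r_2$ to $P,\nabla P,\dots,\nabla^{d-1}P$. Outside a
set of measure $Cd^7r_2$ we get $P(x)\ne0$ and
$r_2^k|\nabla^kP(x)|\le4^{-k}|P(x)|$ for all $k$. For such $x$ the polynomial
$\Phi=(r_2^k\nabla^kP)_{k=0}^d$ satisfies $|\Phi(x)|\le1.04|P(x)|$. Also, for
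$|v|\le r_2$,
\[
|P(x+v)|\ge(2-e^{1/4})|P(x)|\ge0.7|P(x)| .
\]
By Taylor's formula, $P(y+v)=\Lambda_v\Phi(y)$ for all $y$, where $\Lambda_v$ is
a linear functional of norm at most $(\sum k!^{-2})^{1/2}<1.52$. Remove also the
exceptional set of Proposition \ref{ang} for $\Phi$ and $r_1$. Then for
$y=\cos(\theta+\phi)$ we have
$|P(y+v)-P(x+v)|\le1.52\cdot\frac14|\Phi(x)|\le0.4|P(x)|$. \bs

\subsection{Proof of Theorem \ref{tube}}

Let $Q'=(1-\frac1{2n})Q$. Since $\mu(Q')\ge\frac12$, a dilation shows that any
bound for $\mu(Y_\e\cap Q')$ valid for all $Y$ gives twice that bound for
$\mu(Y_\e)$.

Suppose that $x_i=\cos\theta_i\in(-1,1)$, and that $z_i$ is real with
$|z_i-x_i|\le\e$. Then $z_i=\cos(\theta_i+\phi_i)$ for a complex $\phi_i$ with
\[
|\phi_i|\le\Big|\int_{x_i}^{z_i}\frac{dt}{\sqrt{|1-t^2|}}\Big|
\le\frac{C\e}{\sqrt{1-|x_i|}} .
\]
(For $\e\le(1-|x_i|)/2$ bound the integrand; otherwise bound the integral by
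$C\sqrt\e$.) So a point $x\in Y_\e\cap{\rm int}\,Q$ lies in the exceptional set
of Proposition \ref{both} as soon as, for some set $J$ of indices,
\begin{equation}\label{radii}
r_1\ge C\e\Big(\sum_{i\notin J}\frac1{1-|x_i|}\Big)^{1/2},\qquad
r_2\ge\e\sqrt{|J|} .
\end{equation}

{\it A rough bound.} Taking $J=\emptyset$ on $Q'$ gives $\mu(Y_\e)\le Cdn\e$.
Taking $J=\{1,\dots,n\}$ gives $\mu(Y_\e)\le Cd^7\sqrt n\,\e$. With
$m=2\min(n,d^{12})$ we therefore have $\mu(Y_\e)\le Cd\sqrt{nm}\,\e$. By
rescaling, for every cube $B$ of side $1/m$,
\begin{equation}\label{rough}
\mu_B(Y_\e)\le Cd\sqrt n\,m^{3/2}\e .
\end{equation}

{\it Atypical points.} Put $j_i=\lceil m(1-|x_i|)\rceil$ and $X=\sum_i1/j_i$.
Under $\mu$ the $j_i$ are independent and uniform on $\{1,\dots,m\}$. So
$\E X\le n(1+\log m)/m$. Since $e^y\le1+2y$ on $[0,1]$, we also have
$\E e^X\le e^{2\E X}$. Hence the set $\Omega=\{X>2\E X+2\log m\}$ has measure at
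most $m^{-2}$. Up to a null set, $\Omega$ is a union of non-overlapping cubes of
side $1/m$. So (\ref{rough}) gives $\mu(Y_\e\cap\Omega)\le Cd\sqrt n\,\e$.

{\it Typical points.} Outside $\Omega$ we have $mX\le6n(1+\log m)\le CnL$. Take
$J=\{i:j_i=1\}$. For $i\notin J$ we have $1-|x_i|\ge j_i/(2m)$. So the sum in
(\ref{radii}) is at most $2mX$, and we may take $r_1=C\e\sqrt{nL}$. If $m=2n$,
then $J$ is empty on ${\rm int}\,Q'$, and we take $r_2=0$. If $m=2d^{12}$, we
use $|J|\le X$ and take $r_2=C\e d^{-6}\sqrt{nL}$. In both cases the radii do
not depend on $x$, and $dr_1+d^7r_2\le C\tau$. Proposition \ref{both} gives
$\mu(Y_\e\cap Q'\setminus\Omega)\le C\tau$, which completes the proof. \bs

\section{Examples showing sharpness}

We prove the three parts of Theorem \ref{sharp} in turn.

\subsection{Hypersurfaces which meet many cells}

For each $N$ we construct a hypersurface of degree $d$ which meets at least a
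fraction $c\min(1,d\sqrt{nL}/N)$ of the $N^n$ cells. With $N=\lceil2/\e\rceil$
this proves (a). Subdividing the cells cannot increase the fraction met. So,
passing if necessary to the least suitable multiple of $N$, we may assume that
$N\ge C_3d\sqrt{nL}$ for a large absolute $C_3$.

Let $\nu=\min(n,d)$, and let $k\in\{d,d+1\}$ be even. Define $q$ by
$q(\cos\theta)=\sin k\theta/\sin\theta$, and put $S(x)=\sum_iq(x_i)$. The
polynomial $q$ is odd, has degree $k-1\le d$, and satisfies on $(-1,1)$
\begin{equation}\label{qb}
|q(x)|\le\min\big(k,(1-x^2)^{-1/2}\big),\qquad |q'(x)|\le\frac{2k}{1-x^2}.
\end{equation}

{\it The oscillation of $S$ on a cell.} For integers $j$ with
$k/(4\sqrt\nu)\le j\le k/2$, let $\Lambda_j$ be the image of
$[(j-\frac12)\pi/k,\,j\pi/k]$ under the cosine. The oscillation of $q$ on
$\Lambda_j$ is at least $k/(\pi j)$. The sum of $1/j$ over this range is at
least $\max(\log\frac43,\frac12\log\nu)\ge cL$. On these intervals
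$1-x^2\ge c/\nu$, and the gaps between them have length at least
$c/(k\sqrt\nu)$. So, for $C_3$ large, each of the $N$ intervals $I$ of the
subdivision of $[-1,1]$ meets at most one $\Lambda_j$. If it meets one, then
$1-x^2\ge c/\nu$ on $I$.

Let $o(I)$ be the oscillation of $q$ on $I$ if $I$ meets some $\Lambda_j$, and
$0$ otherwise. For a uniformly random $I$ we have $\E\,o(I)\ge cdL/N$, while
$o(I)\le Cdn/N$ by (\ref{qb}). On a random cell $I_1\times\dots\times I_n$ the
oscillation of $S$ is at least $W=\sum_io(I_i)$. We have
\[
\E W\ge cndL/N,\qquad \E W^2\le(\E W)^2+C(dn/N)\,\E W\le C(\E W)^2 .
\]
By the Paley--Zygmund inequality, $W\ge cndL/N$ on a fraction at least $c_0$ of
the cells, where $c_0>0$ is absolute.

{\it The size of $S$.} We claim that $\mu\{|S|>H\}\le c_0/2$ for
$H=C\sqrt{nL}$. If $d\le n$, then $\int q^2d\mu_1\le CL$ by (\ref{qb}), and
Chebyshev's inequality applies. If $n<d$, then outside a set of measure $c_0/4$
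all $|x_i|\le1-c_0/(4n)$. The function $q$ truncated to this range has mean zero
and variance at most $CL$, and Chebyshev's inequality applies again.

So on a fraction at least $c_0/2$ of the cells, the range of $S$ is an interval
of length at least $cndL/N$ which meets $[-H,H]$. A uniformly random level
$b\in[-2H,2H]$ belongs to such an interval with probability at least
$\min(H,cndL/N)/(4H)$. Hence for some $b$ the hypersurface $S=b$ meets the
required fraction of the cells. \bs

\subsection{Slabs}

For (b) we may assume $\lambda<1$. Let $l(x)=\frac1n\sum x_i$, and choose
$b\in(0,1)$ so that $Z=\{x\in Q:|l(x)|\le b\}$ has measure $\lambda$. The
polynomial $T_d(l/b)$ shows that $R_d(Z)\ge T_d(1/b)$.

Comparison with a simplex gives
$1-\lambda\le2^{1-n}(n(1-b))^n/n!\le(e(1-b))^n$, so $1-b\ge s/e$. Hoeffding's
inequality gives $1-\lambda\le2e^{-nb^2/2}$, so $b\le\min(1,\sqrt{2a/n})$. The
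density of $l$ is even and unimodal, so $b/\lambda$ is nondecreasing in
$\lambda$. Using the value at $\lambda=\frac12$ for smaller $\lambda$, we get
$b\le C\lambda(1+n/a)^{-1/2}$ in all cases. Therefore
$1/b-1=(1-b)/b\ge c\kappa$. \bs

\subsection{Nets}

For (c) we use polynomials in the single variable $t=1-x_1\in[0,2]$, in the
spirit of \cite{CR}. Let $K=\lfloor d^2\e/7\rfloor$. If $K=0$, take
$Z=\{t\ge\e\}$. A rescaled Chebyshev polynomial gives
$R_d(Z)\ge T_d(1+\e)\ge1+d^2\e\ge e^{d^2\e/14}$.

If $K\ge1$, put $z_j=(2j-1)\e$, and let $t_j=1-\cos\frac{(2j-1)\pi}{2d}$ be the
zeros of $T_d(1-t)$. Since $d\e\le1$, we have $K\le d$ and $z_K\le2$. For
$j\le K$ we have $t_j/z_j\le\pi^2(2j-1)/(8d^2\e)\le\pi^2/28<1/e$. Put
\[
P=T_d(1-t)\prod_{j\le K}\frac{t-z_j}{t-t_j},\qquad
Z=\big\{x\in Q:\ t\in\{z_1,\dots,z_K\}\cup[z_K,2]\big\}.
\]
Then $Z_\e\supset Q$ and $|P|\le1$ on $Z$, while $|P|\ge e^K\ge e^{d^2\e/14}$ at
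$t=0$. \bs

\end{document}
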